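# No-go theorems for regular black holes in nonlinear electrodynamics without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known restrictions on regular centers in general relativity coupled to nonlinear electrodynamics (NED) were derived for static, spherically symmetric solutions. We remove both assumptions. If the Ricci tensor is locally bounded, then points and rings where the field is singular carry no electric charge in $L(f)$ theories with a Maxwell weak-field limit, and no charge of either kind in causal $L(f,h)$ theories. A global version applies to black holes whose interior geometry and topology are unspecified. For point charges in causal NED we prove more: the space-time metric cannot even be Hölder continuous at the world line. This follows from a sharp inequality, which says that the solid angle around a charge is at most that of the spherical solution with the same charges.

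## 1 Introduction

NED is a popular source for regular black holes, and its limitations in this role have long been studied. Bronnikov and Shikin [7] showed that a Lagrangian $L(f)$, $f=F_{\mu\nu}F^{\mu\nu}$, with a Maxwell weak-field (MWF) limit admits no electric solution with a regular center. Bronnikov excluded dyonic solutions and constructed magnetic ones [5]. In [6] he extended the electric theorem to Lagrangians $L(f,J)$ with a quartic invariant $J$. He also proved there that the causality and unitarity conditions of [23] fail near every regular magnetic center.

Lagrangians $L(f,h)$ that depend on the pseudoscalar invariant $h$ are now well understood too. Bokulić, Jurić and Smolić [2, 3] proved the electric theorem for them. They also found regular dyonic solutions, and noted that the dyonic $L(f,J)$ theorem of [6] therefore needs further assumptions. Gradient instabilities of regular centers were established in [10, 8]. Russo and Townsend [21] proved that the curvature diverges at the center in every causal theory. The mildest known singularities are conical [24, 21, 16].

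All these results assume a static, spherically symmetric solution. Less is known otherwise. There are no-soliton theorems for strictly stationary solutions with everywhere smooth fields [1]. As observed in [21], causal NED obeys the strong energy condition, so the Hawking–Penrose theorem applies once a trapped surface forms. That argument says nothing about curvature, about horizonless objects, or about the acausal theories used to build regular black holes.

Here we prove four theorems with no symmetry assumption.

- Theorem 1 extends Theorems 1, 3 and 4 of [6], and the singularity theorem of [21], to rotating, deformed and time-dependent configurations.
- Theorem 2 drops the assumption that the configuration has a center.
- Theorem 3 gives the sharp bound on the solid angle at a point charge.
- Theorem 4 strengthens "the curvature diverges" to "the metric is not Hölder continuous".

Several tools are borrowed. Theorem 1 uses the cutoff method for removable singularities [15]. The geometric part of Theorem 2 adapts arguments of Minguzzi [19] and of Minguzzi and Costa e Silva [20], and is related to Borde's work on topology change [4]. Theorem 3 uses Gromov's $\mu$-bubbles. It is modeled on his theorem that scalar curvature bounds survive uniform limits [14], of which Mazurowski and Yao [17] gave a $\mu$-bubble proof. Inserting Gauss's law in a stability inequality goes back to Gibbons [12].

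Section 2 fixes the regularity conditions, and Section 3 gives the field equations and two algebraic estimates. Section 4 treats regular metrics, Section 5 treats point charges with weaker regularity, and Section 6 concludes. We use $c=8\pi G=1$ and the signature $(+---)$. Round spheres have positive curvature. A cosmological constant may be added without changing any proof.

## 2 Space-times without symmetry. Regularity conditions

Let $(M,g)$ be a connected, oriented and time-oriented space-time. In the known magnetic regular black holes, the metric is regular at the center while the field diverges there. We must therefore let the field be singular somewhere.

**Singular set.** We fix a closed set $\Sigma\subset M$ whose three-dimensional Hausdorff measure in coordinate charts is zero. World lines of points and world sheets of rings are allowed, while charged shells and disks are not. Such a set does not disconnect $M$. On $M\setminus\Sigma$ the fields are smooth and solve the source-free equations. Nothing is assumed about the behavior of $F_{\mu\nu}$ near $\Sigma$.

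**Regularity.** We call $g$ *regular* if it extends to $\Sigma$ as a continuous Lorentzian metric and the components of its Ricci tensor are locally bounded on $M$. Every $C^2$ metric is regular. So is a spherical metric with a regular center in the sense of [6], when written in Cartesian coordinates.

## 3 $L(f,h)$ NED coupled to general relativity

### 3.1 Field equations

The action is $\frac12\int\sqrt{-g}\,[R-L(f,h)]\,d^4x$. For any observer,
$$f=2(\mathbf B^2-\mathbf E^2),\qquad h=4\,\mathbf E\cdot\mathbf B ,$$
and Maxwell's theory is $L=f$. Put
$$\mathbf D=L_f\mathbf E-L_h\mathbf B,\qquad \mathbf H=L_f\mathbf B+L_h\mathbf E .$$
Let $Z$ be the 2-form obtained from $F$ by replacing $(\mathbf E,\mathbf B)$ with $(-\mathbf H,\mathbf D)$. The electromagnetic equations are $dF=dZ=0$. A closed oriented surface $S\subset M\setminus\Sigma$ carries the charges
$$q_e=\frac1{4\pi}\oint_S Z,\qquad q_m=\frac1{4\pi}\oint_S F .$$

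The Einstein equations are $G^\nu_\mu=-T^\nu_\mu$, with
$$T^\nu_\mu=-2L_fF_{\mu\alpha}F^{\nu\alpha}+\tfrac12\delta^\nu_\mu(L-hL_h).$$
Write $|F|^2=\mathbf E^2+\mathbf B^2$, and use the same norm for other 2-forms. The energy density is
$$\rho=2\,\mathbf E\cdot\mathbf D+\tfrac12L=w+\tfrac12(L-fL_f-hL_h),\qquad w:=L_f|F|^2. \tag{1}$$
Up to sign, $w$ is the time-time component of the traceless Ricci tensor. The null energy condition means $w\ge0$, and the dominant energy condition (DEC) means $0\le w\le\rho$.

Every pair $(f,h)$ is realized by parallel fields with components $x=(E,B)\in\mathbb R^2$. We write $L^\parallel(E,B)=L(2B^2-2E^2,\,4EB)$. For every observer,
$$|x|^2=\tfrac12\sqrt{f^2+h^2}\le|F|^2 .$$

### 3.2 Three classes of theories

**(E)** $L_f$ is bounded near $f=h=0$, and there are constants $\theta,k$ such that $|L_h-\theta|\le k|L_f|$ on the solution.

With $\theta=0$, this covers all solutions of all $L(f)$ theories with an MWF limit. Since $J=f^2/2+h^2/4$, it also covers all solutions with $h\equiv0$ of $L(f,J)$ theories with an MWF limit, in particular the purely electric ones. No energy condition is assumed.

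**(M)** $L=L(f)$, and $L_f$ is continuous and positive on its interval of definition, which contains $0$. Moreover, $L$ is $C^2$ for $f\neq0$, and $\Phi:=L_f+2fL_{ff}\ge0$ at all nonzero values of $f$ taken by the solution.

These are two of the three conditions of [23].

**(C)** $L$ is $C^2$ for $|E|<E_*\le\infty$ and all $B$, that is, on the convex domain $\sqrt{f^2+h^2}-f<4E_*^2$. Also $L(0,0)=0$, and
$$L_f>0,\qquad L\text{ is concave in }(f,h),\qquad \partial_B^2L^\parallel>0. \tag{2}$$

The inequalities (2) are the necessary and sufficient causality conditions of Schellstede, Perlick and Lämmerzahl [22, Eqs. (46), (62)–(64)], in our notation. Concavity gives $L\ge fL_f+hL_h$, so (C) implies the DEC.

To each class we assign a closed 2-form $X$ and its charge $q=\frac1{4\pi}\oint X$:

| Class | $X$ | $q$ |
|---|---|---|
| (E) | $Z+\theta F$ | $q_e+\theta q_m$ |
| (M) | $F$ | $q_m$ |
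| (C) | each of $Z$ and $F$ | each of $q_e$ and $q_m$ |

### 3.3 Energy estimates

**Lemma 1.** *In each class there is a constant $C$ such that, for every observer at every point of $M\setminus\Sigma$,*
$$|X|\le C(1+|w|). \tag{3}$$

*Proof.* **Class (E).** We have $|X|^2=[L_f^2+(L_h-\theta)^2]\,|F|^2$, so it suffices to bound $|L_f||F|$. Choose $\delta>0$ and $k_1$ with $|L_f|\le k_1$ for $|x|\le\delta$. In that range $|L_f||F|\le\sqrt{k_1|w|}$. If $|x|>\delta$, then $|F|>\delta$ and $|L_f||F|\le|w|/\delta$.

**Class (M).** The values of $f$ on the connected set $M\setminus\Sigma$ form an interval $I$. Take a compact interval $I_1$ in the domain of $L$ that meets $I$ and contains a relative neighborhood of $0$. On $I_1$ we have $L_f\ge c_1>0$, so $|F|^2\le w/c_1$.

If $f\in I\setminus I_1$, the segment from the nearest end of $I_1$ to $f$ lies in $I$. Along it,
$$\frac{d}{d|f|}\big(\sqrt{|f|}\,L_f\big)=\frac{\Phi}{2\sqrt{|f|}}\ge0 .$$
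Hence $\sqrt{|f|}\,L_f\ge c_2>0$. Since $|f|\le2|F|^2$, this gives $w\ge c_2|F|/\sqrt2$.

**Class (C).** For parallel fields put $y=(D,H)=\frac14(-\partial_EL^\parallel,\ \partial_BL^\parallel)$. Then
$$x\cdot y=L_f|x|^2,\qquad |y|^2=(L_f^2+L_h^2)|x|^2 .$$
The first two conditions in (2) give $\partial_E^2L^\parallel<0$. So the matrix $\partial y/\partial x$ has positive diagonal entries and opposite off-diagonal entries. Integrating along a segment in the strip $|E|<E_*$, we get
$$(x-x')\cdot(y-y')\ge0 \tag{4}$$
for any two parallel states.

Choose $\delta<E_*$ and $k\ge1$ such that $1/k\le L_f\le k$ and $|L_h|\le k$ for $|x|\le\delta$. In that range $|F|^2\le kw$ and $|Z|\le2k|F|$, which gives (3).

Now let $|x|>\delta$. Taking $x'=\delta x/|x|$ in (4) gives $L_f|x|\ge\delta/k$. Taking $x'=\delta y/|y|$, for which $|y'|\le2k\delta$, gives $\delta|y|\le L_f|x|^2+4k\delta|x|$. Together these imply
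$$\sqrt{L_f^2+L_h^2}\le(1+4k^2)\,L_f|x|/\delta .$$
Since $|x|\le|F|$, we obtain $|F|\le kw/\delta$ and $|Z|\le(1+4k^2)w/\delta$. ∎

In class (C) there is also a sharp estimate.

**Lemma 2.** *Assume (C), and let $(E',B')$ be a parallel state with corresponding $(D',H')$. For every field, observer and unit vector $\mathbf e$,*
$$\rho\ge2(E'\mathbf D+H'\mathbf B)\cdot\mathbf e-c',\qquad c'=2H'B'-\tfrac12L^\parallel(E',B'). \tag{5}$$
*Equality holds for $\mathbf E=E'\mathbf e$, $\mathbf B=B'\mathbf e$.*

*Proof.* Put $\tilde{\mathbf E}=E'\mathbf e$ and $B_e=\mathbf B\cdot\mathbf e$. The invariants $\tilde f,\tilde h$ of $(\tilde{\mathbf E},\mathbf B)$ are those of the parallel state $(E',B_e)$, except that $f$ is increased. They therefore lie in the domain of $L$. The first and third conditions in (2) give
$$L(\tilde f,\tilde h)\ge L^\parallel(E',B_e)\ge L^\parallel(E',B')+4H'(B_e-B').$$

On the other hand,
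$$\tilde f-f\le-4\mathbf E\cdot(\tilde{\mathbf E}-\mathbf E),\qquad \tilde h-h=4\mathbf B\cdot(\tilde{\mathbf E}-\mathbf E).$$
Concavity and $L_f>0$ then give
$$L(\tilde f,\tilde h)\le L(f,h)-4\mathbf D\cdot(\tilde{\mathbf E}-\mathbf E).$$
Combining the two bounds with (1) proves (5). For the stated field every step is an equality. ∎

## 4 Regular black holes

### 4.1 Regularity and the no-go theorem

**Theorem 1.** *Assume (E), (M) or (C), and let the metric be regular. Then $q=0$ for every closed surface $S\subset M\setminus\Sigma$ that bounds in $M$.*

*Proof.* Take a continuous field of observers on $M$. Regularity makes $w$ locally bounded. By Lemma 1, the components of $X$ are locally bounded too.

Let $\omega$ be a Poincaré dual 2-form of $S$, supported in a tubular neighborhood disjoint from $\Sigma$. Then $4\pi q=\int X\wedge\omega$. Since $S$ bounds, $\omega=d\xi$ for a 1-form $\xi$ with compact support in $M$.

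Given $\varepsilon>0$, cover $\Sigma\cap\operatorname{supp}\xi$ by finitely many coordinate balls with radii $r_i$ and $\sum r_i^3<\varepsilon$. We may assume that the doubled balls miss $\operatorname{supp}\omega$. Let $\chi_i$ be a cutoff that vanishes on the $i$th ball, equals $1$ outside its double, and has gradient $O(1/r_i)$. The product $\chi=\prod\chi_i$ satisfies $\int|d\chi|\,d^4x=O(\varepsilon)$.

The form $\chi\xi$ has compact support in $M\setminus\Sigma$, where $dX=0$. Therefore
$$0=\int X\wedge d(\chi\xi)=4\pi q+\int X\wedge d\chi\wedge\xi=4\pi q+O(\varepsilon).$$
Letting $\varepsilon\to0$ gives $q=0$. ∎

The theorem may be applied to any connected open part of $M$. It has the following consequences for regular metrics.

- In an $L(f)$ theory with an MWF limit, no point or ring carries electric charge, whatever its motion or magnetic charge. The same holds for purely electric solutions of $L(f,J)$ theories with an MWF limit.
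- In an $L(f)$ theory with continuous $L_f>0$, every neighborhood of a magnetic monopole contains points where $\Phi<0$.
- In a causal theory, no point or ring carries charge of either kind.

### 4.2 Black holes with an unspecified interior

A sphere surrounding a black hole need not bound, since the interior might contain a throat. We now show that it does bound under standard global assumptions. We do not assume global hyperbolicity, which fails in the usual regular black holes.

Call a compact connected surface $S\subset M\setminus\Sigma$ *enclosing* if the following hold.

1. $S$ lies in an achronal spacelike hypersurface $V$.
2. $S$ lies in a timelike hypersurface $W$, closed as a subset of $M$, which divides $M$ into open sets $M_{\rm in}$ and $M_{\rm out}$ on its two sides. Moreover, $W\setminus S\subset I^+(S)\cup I^-(S)$.
3. The future null normals of $S$ that point into $M_{\rm in}$ have negative expansion.

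The model is a large sphere in an asymptotically flat region, with $W$ its world tube.

A space-time is *past reflecting* if $z\in\overline{I^+(p)}$ implies $p\in\overline{I^-(z)}$. This condition allows Cauchy horizons [19]. We use the standard facts on achronal boundaries, limit curves and focal points, for which see [18].

**Theorem 2.** *Let $g$ be smooth on $M$, past reflecting and future null geodesically complete. Assume (M), (C), or (E) together with the null energy condition. Then $q=0$ for every enclosing surface $S$.*

*Proof.* The null energy condition holds in all cases, and it extends to $\Sigma$ by continuity. By the Raychaudhuri equation and compactness of $S$, every ingoing normal null geodesic reaches a focal point within a fixed affine length $\ell$. Beyond that point it lies in $I^+(S)$.

The set $N=\partial I^+(S)$ is a topological hypersurface, closed in $M$. By achronality and condition 2, $N\cap W=S$. We claim that every $z\in N\cap M_{\rm in}$ lies on an ingoing normal geodesic, within affine length $\ell$ of $S$.

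Take $z_j\to z$ with $z_j\in I^+(p_j)$ and $p_j\to p\in S$. For every $p'\in I^-(p)$ we have $z\in\overline{I^+(p')}$, hence $p'\in\overline{I^-(z)}$. Letting $p'\to p$ gives $p\in\overline{I^-(z)}$. So there are timelike curves $c_j$ ending at $z$ whose initial points tend to $p$.

A limit curve $c$ starts at $p$, lies in $\overline{I^-(z)}$, and either ends at $z$ or is future inextendible. It avoids the open set $I^+(S)$, because $z\notin I^+(S)$. Hence $c$ is a null geodesic normal to $S$.

Suppose that $c$ is outgoing. Then $c$, and also $c_j$ for large $j$, enters the open set $M_{\rm out}\cap I^+(V)$. To reach $z$, the curve $c_j$ must later cross $W$ at a point of $I^+(V)\cap I^-(z)$. This point is not in $S\cup I^-(S)$, since $V$ is achronal. It is not in $I^+(S)$ either, since $z\notin I^+(S)$. This contradicts condition 2.

So $c$ is ingoing. As it avoids $I^+(S)$, it ends at $z$ within affine length $\ell$. This proves the claim, and the closed set $N_{\rm in}=N\cap(M_{\rm in}\cup W)$ is therefore compact.

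Near $S$, project $N$ to $V$ along a timelike vector field tangent to $W$. This identifies $N_{\rm in}$ locally with one side of $S$ in $V$. Thus $N_{\rm in}$ is a compact oriented topological 3-manifold with boundary $S$, and Theorem 1 applies. ∎

## 5 Point charges with weaker regularity

One might accept unbounded curvature and ask only for a well-defined metric at the charge. We show that this also fails. In this section we use an inequality of the form
$$\rho\ge(a_e\mathbf D+a_m\mathbf B)\cdot\mathbf e-c \tag{6}$$
for all observers and unit vectors $\mathbf e$, with constants $a_e,a_m,c$.

Under the DEC, Lemma 1 gives $\rho\ge|X|/C-1$. Hence (6) holds with $a_eq_e+a_mq_m=|q|/C$. In class (C), Lemma 2 gives (6) with $a_eq_e+a_mq_m$ approaching
$$\beta:=2\sup_{(E',B')}(E'q_e+H'q_m). \tag{7}$$
Taking small $(E',B')$ shows that $\beta>0$ unless both charges vanish.

### 5.1 The solid angle

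Let $\mathcal N=[\frac12,\frac32]\times S^2$ carry the cone metric $\gamma_0=ds^2+s^2\sigma$, where $\sigma$ is any continuous metric on $S^2$. The area $|\sigma|$ is the total solid angle of the cone.

**Theorem 3.** *Assume (6). Consider a sequence of spacelike embeddings of $\mathcal N$ in $M\setminus\Sigma$ whose spheres $s=\mathrm{const}$ carry the charges $q_e,q_m$. Let $\gamma_n$ be the induced metrics and $K_n$ the mean curvatures. Suppose that, for some $\lambda_n\to0$,*
$$\lambda_n^{-2}\gamma_n\to\gamma_0\ \text{ uniformly},\qquad \lambda_n\sup|K_n|\to0 .$$
*Then $|\sigma|\le4\pi(1-a_eq_e-a_mq_m)$. In class (C),*
$$|\sigma|\le4\pi(1-\beta). \tag{8}$$

*Proof.* Reversing $\mathbf e$ reverses the signs of $a_e$ and $a_m$. We may thus assume $\beta':=a_eq_e+a_mq_m\ge0$. Put $\hat\gamma_n=\lambda_n^{-2}\gamma_n$.

**Step 1: a surface of prescribed mean curvature.** Let
$$\kappa(s)=\frac2s-\tan^3\pi(s-1),$$
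and let $\chi_0$ be the indicator function of $\{s<1\}$. Consider sets $\Omega$ that differ from $\{s<1\}$ only in a compact part of the interior of $\mathcal N$. On these, minimize
$$\operatorname{Area}(\partial\Omega)-\int(\chi_\Omega-\chi_0)\,\kappa\,dV$$
in the metric $\hat\gamma_n$, where $\partial\Omega$ is the boundary in the interior of $\mathcal N$.

The function $\kappa$ tends to $+\infty$ at the inner boundary and to $-\infty$ at the outer one. By the existence theorem for $\mu$-bubbles [25, 9], there is then a minimizer $\Omega_n$ whose boundary $S_n$ is a smooth closed surface of mean curvature $\kappa$.

The surface $S_n$ is homologous to $\{s=1\}$. Hence some component $S_n'$, suitably oriented, is homologous to a positive multiple of that sphere.

Let $\mathbf e$ be the outward normal and $\mathrm{II}$ the second fundamental form. The second variation under a unit normal displacement of $S_n'$ gives
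$$\int_{S_n'}\big(\mathrm{Ric}(\mathbf e,\mathbf e)+|\mathrm{II}|^2+\partial_{\mathbf e}\kappa\big)\,dA\le0 .$$
We use the Gauss equation, the bound $|\mathrm{II}|^2\ge\kappa^2/2$ and the Gauss–Bonnet theorem. With $\hat R_n$ the scalar curvature of $\hat\gamma_n$, they give
$$\int_{S_n'}\Big(\hat R_n+\tfrac32\kappa^2-2|\nabla\kappa|\Big)\,dA\le8\pi. \tag{9}$$

**Step 2: $S_n$ concentrates at $s=1$.** Let $\Delta_n$ be the set where $\chi_{\Omega_n}\neq\chi_0$, and put $m=|\tan\pi(s-1)|^3$. Comparison with $\{s<1\}$ gives
$$\operatorname{Area}(S_n)+\int_{\Delta_n}m\,dV\le\operatorname{Area}\{s=1\}+\int(\chi_{\Omega_n}-\chi_0)\frac2s\,dV. \tag{10}$$
The right side is bounded, so both terms on the left are bounded. We may therefore evaluate (10) in the metric $\gamma_0$ with an error $o(1)$.

In that metric, let $e^s$ be the $s$-component of the outward unit normal. Stokes' theorem gives, for any smooth $\varphi(s)$,
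$$\int_{S_n}\varphi\,e^s\,dA=\varphi(1)|\sigma|+\int(\chi_{\Omega_n}-\chi_0)\,s^{-2}(s^2\varphi)'\,dV. \tag{11}$$
Taking $\varphi=1$ and using (10), we find
$$\int_{S_n}(1-e^s)\,dA+\int_{\Delta_n}m\,dV\to0 .$$
In particular, the volume of $\Delta_n$ tends to zero. Now (11) with $\varphi=(s-1)^2$ gives
$$\int_{S_n}(s-1)^2\,dA\to0. \tag{12}$$

**Step 3: the terms containing $\kappa$.** Fix a small $\varepsilon>0$. For large $n$ we have $|\nabla\kappa|\le(1+\varepsilon)|\kappa'|$. The function $\frac32\kappa^2-2(1+\varepsilon)|\kappa'|$ equals $2-4\varepsilon$ at $s=1$ and tends to $+\infty$ at both ends. It is therefore at least
$$(2-5\varepsilon)s^{-2}-C_\varepsilon(s-1)^2$$
for some constant $C_\varepsilon$.

The surface $S_n'$ projects to $S^2$ with nonzero degree, so $\int_{S_n'}s^{-2}dA\ge|\sigma|$ in the metric $\gamma_0$. By (12), and since $\varepsilon$ is arbitrary,
$$\liminf_n\int_{S_n'}\Big(\tfrac32\kappa^2-2|\nabla\kappa|\Big)\,dA\ge2|\sigma|. \tag{13}$$

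**Step 4: the curvature term.** The integral of scalar curvature over a surface is scale invariant, so we compute it in $\gamma_n$. In that metric $S_n'$ has area $O(\lambda_n^2)$. The Hamiltonian constraint gives
$$R(\gamma_n)=2\rho+K_{ij}K^{ij}-K_n^2\ge2\rho-K_n^2 .$$
The flux of $a_e\mathbf D+a_m\mathbf B$ through $S_n'$ is a positive integer multiple of $4\pi\beta'$. By (6),
$$\int_{S_n'}\hat R_n\,dA\ge8\pi\beta'-o(1). \tag{14}$$

Substituting (13) and (14) in (9) gives $8\pi\beta'+2|\sigma|\le8\pi$. Taking the supremum in (7) gives (8). ∎

A metric that is continuous at a point has the Euclidean tangent cone there, with $|\sigma|=4\pi$. Thus, in a causal theory, no slice of bounded mean curvature has a continuous induced metric at a nonzero point charge. If $\beta\ge1$, such a slice has no tangent cone of the above form at all.

### 5.2 Hölder continuous space-time metrics

We now remove the assumption on the slices by constructing maximal ones. We use the theorem of Giaquinta and Giusti [11], [13, Ch. 8] in the following form.

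Let $P(\mathbf x,u,p)$ have quadratic growth in $p$ and be $C^2$ in $p$, with $P_{pp}$ between two positive constants. Let $P$ be Hölder continuous in $(\mathbf x,u)$, uniformly in $p$. Then scalar minimizers of $\int P(\mathbf x,u,\nabla u)$ have locally Hölder continuous gradients. The exponent and the interior estimates depend only on these structural bounds and on the $H^1$ norm.

**Theorem 4.** *Assume (C), or assume the DEC together with (E) or (M). Suppose that near one of its points $\Sigma$ is an embedded $C^1$ curve, and that $g$ extends there as a Lorentzian metric of class $C^{0,\alpha}$ for some $\alpha>0$. Then $q=0$ on small spheres linking the curve. In particular, in a causal theory $q_e=q_m=0$.*

*Proof.* Choose coordinates $(t,\mathbf x)$ centered at the point, with $g(0)=\eta$ and with $\Sigma$ transverse to $t=0$. The rescaled components $g^\lambda_{\mu\nu}(t,\mathbf x)=g_{\mu\nu}(\lambda t,\lambda\mathbf x)$ differ from $\eta_{\mu\nu}$ by $O(\lambda^\alpha)$ in the $C^{0,\alpha}$ norm on compact sets.

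Let $U=\{\frac14<|\mathbf x|<2\}$. By transversality, there is a $\delta>0$ such that $[-\delta,\delta]\times\overline U$ misses $\lambda^{-1}\Sigma$ for all small $\lambda$. On this set $g^\lambda$ is smooth.

A graph $t=u(\mathbf x)$ with gradient $p$, $|p|\le\frac12$, has the volume density
$$v_\lambda(\mathbf x,u,p)=\sqrt{\det\big[-(g^\lambda_{ij}+g^\lambda_{0i}p_j+g^\lambda_{0j}p_i+g^\lambda_{00}p_ip_j)\big]} .$$
Put $v_0=\sqrt{1-|p|^2}$. The difference $v_\lambda-v_0$, its first two $p$-derivatives and its Hölder seminorm in $(\mathbf x,u)$ are all $O(\lambda^\alpha)$.

Choose three smooth functions:

- a radial $P_0(p)$ that equals $1-v_0$ for $|p|\le\frac12$ and whose Hessian is bounded above and is at least $1$;
- a cutoff $\zeta(p)$ that equals $1$ for $|p|\le\frac14$ and $0$ for $|p|\ge\frac12$;
- a Lipschitz $\tau:\mathbb R\to[-\delta,\delta]$ with $\tau(u)=u$ for $|u|\le\delta/2$.

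Define
$$P_\lambda(\mathbf x,u,p)=P_0(p)+\zeta(p)\big[v_0(p)-v_\lambda(\mathbf x,\tau(u),p)\big].$$
For small $\lambda$, these integrands satisfy the hypotheses quoted above with bounds independent of $\lambda$. By the direct method, $\int_UP_\lambda$ has a minimizer $u_\lambda\in H^1_0(U)$.

Since $P_\lambda-P_0=O(\lambda^\alpha)$, comparison with $u=0$ gives $\int|\nabla u_\lambda|^2=O(\lambda^\alpha)$. The uniform interior estimates then imply that $u_\lambda\to0$ in $C^1$ on compact subsets of $U$.

For small $\lambda$, both truncations are thus inactive near the shell $\frac12\le|\mathbf x|\le\frac32$, and $P_\lambda=1-v_\lambda$ there. So $u_\lambda$ is a weak solution of the maximal hypersurface equation of the smooth metric $g^\lambda$. Its gradient is Hölder continuous, so Schauder theory makes it smooth.

We have obtained spacelike shells around $\Sigma$ with zero mean curvature. Their rescaled metrics converge uniformly to the Euclidean metric. Theorem 3, with $|\sigma|=4\pi$ and $a_eq_e+a_mq_m=|q|/C$, gives $q=0$. ∎

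### 5.3 Examples and sharpness

**The bound (8) is attained.** In a theory of class (C), consider the spherical field $D=q_e/r^2$, $B=q_m/r^2$, and suppose that it exists down to $r=0$. By Lemma 2,
$$r^2\rho=\max_{(E',B')}\big[2(E'q_e+H'q_m)-r^2c'\big].$$
Applying (5) to the zero field shows that $c'\ge0$. Hence $r^2\rho$ increases to $\beta$ as $r\to0$.

For $\beta<1$, take the solution with no bare mass,
$$g=A\,dt^2-\frac{dr^2}{A}-r^2d\Omega^2,\qquad A=1-\frac1r\int_0^r\rho(r')\,r'^2\,dr'. \tag{15}$$
Here $A\to1-\beta$ at the center. The slices $t=\mathrm{const}$ are maximal and have the solid angle $4\pi(1-\beta)$.

For the Born–Infeld Lagrangian $L=b^2\big(\sqrt{1+2f/b^2-h^2/b^4}-1\big)$, one finds $\beta=b\sqrt{q_e^2+q_m^2}$. In this case (15) is the "Born particle" of [21].

**Boundedness of the metric is not enough in Theorem 4.** In Cartesian coordinates, the metric (15) and its inverse are bounded near the charged world line.

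**The condition on $K_n$ is needed in Theorem 3.** The Painlevé–Gullstrand slices of (15) are exactly flat. Their mean curvature behaves as $2\sqrt\beta/r$.

**Class (E) forbids only one combination of charges.** The magnetic regular black holes of [5] belong to it, with $\theta=0$. So do the dyonic ones of the first family in [3], with $\theta\neq0$. Their charge ratio is exactly the one that Theorem 1 allows.

## 6 Conclusion

The obstructions to regular charged black holes in NED do not come from spherical symmetry. They come from Gauss's law and the pointwise estimate (3). Rotation, deformation and time dependence cannot produce an electric regular center in an $L(f)$ theory with an MWF limit, or any charged regular center in a causal theory. In causal theories the singularity of a point charge is visible in the metric itself, and no charge has a smaller solid angle deficit than the spherical one.

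Two questions remain open. The first is whether a two-invariant theory with an MWF limit, outside the classes (E) and (C), can have nonspherical regular solutions with purely electric total charge. The second is whether Hölder continuity in Theorem 4 can be replaced by continuity. We have proved the continuous version only for slices of controlled mean curvature.
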